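\documentclass[reqno,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{condition}[proposition]{Condition}

\newcommand{\un}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Gu}{{\mathcal{G}^{(0)}}}
\newcommand{\Gxx}{\mathcal{G}^x_x}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Positivity and weak containment for non-Hausdorff \'etale groupoids}
\author{Claude}
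\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the criterion of Neshveyev and Schwartz for a dense invariant set of units to determine the reduced norm of a locally compact \'etale groupoid. Its difficult half is reduced to one operator inequality, which is checked coordinate by coordinate. The same inequality improves their hypothesis on the orders of isotropy elements, with a constant that is best possible. We also recover the application to C$^*$-regular monoids, and verify the two accompanying examples using a normal form in the left inverse hull.
\end{abstract}

\maketitle

\section*{Introduction}

The reduced norm of an \'etale groupoid $\G$ is defined by the regular representations $\rho_x$, $x\in\Gu$. When $\G$ is Hausdorff, the points of any dense set $Y\subset\Gu$ already give this norm. For the algebras that Connes~\cite{Con} attached to non-Hausdorff groupoids this is no longer so, and one has to decide for each $x$ whether $\rho_x$ is weakly contained in $\rho_Y=\bigoplus_{y\in Y}\rho_y$. The problem was studied by Khoshkam and Skandalis~\cite{KhSk} and then by Neshveyev and Schwartz~\cite{NS}.

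The main result of~\cite{NS}, made up of Propositions~1.4 and~1.8 and Corollary~1.10 there, is as follows. Weak containment holds if $x$ can be approached from $Y$ without approaching any other point of the isotropy group $\Gxx$. It fails if $Y$ is invariant and is covered near $x$ by open bisections through nontrivial elements $g_1,\dots,g_n\in\Gxx$ with $\sum_k1/\ord(g_k)<1$. For dense invariant $Y$ and isotropy groups with little torsion, one of the two cases always occurs.

The difficulty lies in the second statement. Its proof in~\cite{NS} approximates a state by sums of vector functionals, passes to $C^*_r(\Gxx)$ by a completely positive map whose multiplicative domain is controlled by results of~\cite{CN}, selects an index $k$ along a subnet, and contradicts a quantitative lemma on states dominating averages of characters. Later work has concentrated on the related question of when the singular ideal vanishes. Brix, Gonzales, Hume and Li~\cite{BGHL} answer it under a finiteness assumption by means of Hausdorff covers. Hume~\cite{H1} gives a general criterion, from which he recovers the torsion-free case with the help of the lemma just mentioned, \cite[Lemma~1.9]{NS}. In~\cite{H2} he obtains an algebraic criterion for groupoids with amenable isotropy, using~\cite{H1} and Renault's disintegration theorem.

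Our proof of the second statement uses only the definition of $\rho_x$ and the fact that $*$-homomorphisms preserve positivity. We write down a function $a=\sum_kb_kb_k^*-f$ in $C_c(\G)$ such that $\rho_Y(a)\ge0$ but $a(x)<0$. The elements $b_k$ are averages of powers, an idea we take from~\cite[Lemma~1.9]{NS}. The new point is that they can be chosen so that every basis vector of $\rho_Y$ with range near $x$ is fixed by one of them. This gives an inequality between operators, so nothing has to be approximated and no index has to be selected. Testing the inequality on a second vector shows, in addition, that any one term can be omitted from the sum $\sum_k1/\ord(g_k)$.

Section~\ref{sec:groupoid} contains the complete proof of the criterion. Its easy half and the deduction of the corollary follow known lines, as does the application to semigroup C$^*$-algebras in Section~\ref{sec:monoid}; we include them so that no result of~\cite{NS} is assumed. In Sections~\ref{sec:S} and~\ref{sec:T} we treat the two monoids constructed in~\cite{NS}, replacing the case analysis given there by a description of the left inverse hull.

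\section{Regular representations of non-Hausdorff \'etale groupoids}\label{sec:groupoid}

Throughout this section $\G$ is a locally compact \'etale groupoid with Hausdorff unit space $\Gu$. No countability or amenability is assumed. We write $r$ and $s$ for the range and source maps, $\G_x=s^{-1}(x)$ and $\Gxx=\G_x\cap r^{-1}(x)$. The $*$-algebra $C_c(\G)$ is spanned by the spaces $C_c(W)$, where $W$ is an open bisection and functions are extended by zero. All products and powers of functions are taken with respect to convolution. The representation $\rho_x$ on $\ell^2(\G_x)$ is given by $\rho_x(f)\delta_\gamma=\sum_{h\in\G_{r(\gamma)}}f(h)\delta_{h\gamma}$. Thus, for an open bisection $W$,
\begin{equation}\label{eq:action}
\rho_x(f)\delta_\gamma=f(h)\delta_{h\gamma}\qquad\text{if}\quad f\in C_c(W),\ \ h\in W,\ \ s(h)=r(\gamma).
\end{equation}
Since $s$ is injective on bisections and fixes units, we also have
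\begin{equation}\label{eq:shrink}
s(W)\cap W'\subset W\qquad\text{for bisections}\quad W\subset W'.
\end{equation}

The completion of $C_c(\G)$ in the norm $\sup_x\|\rho_x(\cdot)\|$ is $C^*_r(\G)$. For $Y\subset\Gu$ put $\rho_Y=\bigoplus_{y\in Y}\rho_y$. We write $\rho_x\prec\rho_Y$ for weak containment, that is, for the inclusion $\ker\rho_Y\subset\ker\rho_x$ in $C^*_r(\G)$. The set $Y$ determines the reduced norm exactly when $\rho_x\prec\rho_Y$ for all $x$.

We begin with the easy half of the criterion. The argument goes back to~\cite[Section~2]{KhSk}, see also~\cite[Remark~1.5]{NS}.

\begin{proposition}\label{prop:contained}
Let $Y\subset\Gu$ and $x\in\Gu$. If some net $(y_i)_i$ in $Y$ accumulates at $x$ and at no other point of $\Gxx$, then $\rho_x\prec\rho_Y$.
\end{proposition}

\begin{proof}
Pass to a subnet converging to $x$. As $r$ and $s$ are continuous and $\Gu$ is Hausdorff, all its accumulation points in $\G$ lie in $\Gxx$, so $x$ is the only one. Then $f(y_i)\to f(x)$ for every open bisection $W$ and $f\in C_c(W)$: for $x\in W$ this is continuity, and for $x\notin W$ the net eventually leaves every compact subset of $W$. Since $f(y)=(\rho_y(f)\delta_y,\delta_y)$, the vector states of $C^*_r(\G)$ defined by $\delta_{y_i}$ converge weakly$^*$ to the one defined by $\delta_x$. The latter therefore vanishes on the ideal $\ker\rho_Y$. As $\delta_x$ is cyclic by~\eqref{eq:action}, so does $\rho_x$.
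\end{proof}

The obstruction to finding such a net is the following property of $Y$ and $x$, introduced in~\cite[Condition~1.6]{NS}.

\begin{condition}\label{cond}
There is an open neighbourhood $U$ of $x$ in $\Gu$ such that $Y\cap U$ is covered by open bisections $U_1,\dots,U_n$ ($n\ge1$), where each $U_k$ contains an element $g_k\in\Gxx\setminus\{x\}$.
\end{condition}

We come to the main step. Here $\ord(g)$ is the order of $g$ in $\Gxx$, and $1/\infty=0$.

\begin{proposition}\label{prop:main}
Let $Y\subset\Gu$ be invariant and $x\in\Gu$. If Condition~\ref{cond} holds with
$$
\sum_{k=1}^n\frac1{\ord(g_k)}<1,
$$
then $\rho_x\not\prec\rho_Y$.
\end{proposition}

\begin{proof}
Fix positive integers $m_k\le\ord(g_k)$ with $\sum_k1/m_k<1$. Take $f_k\in C_c(U_k)$ equal to $1$ on an open neighbourhood $W_k\subset U_k$ of $g_k$, and put $V=U\cap\bigcap_ks(W_k)$. By~\eqref{eq:shrink}, $Y\cap V\subset\bigcup_kW_k$. Take $f\in C_c(V)$ with $0\le f\le1$ and $f(x)=1$, and define
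\begin{equation}\label{eq:a}
b_k=\frac1{m_k}\sum_{j=1}^{m_k}f_k^{\,j},\qquad a=\sum_{k=1}^nb_kb_k^*-f.
\end{equation}

Let $y\in Y$ and $\xi\in\ell^2(\G_y)$. If $\gamma\in\G_y$ and $r(\gamma)\in V$, then by invariance $r(\gamma)$ lies in $Y\cap V$, hence in some $W_k$. By~\eqref{eq:action} with $h=r(\gamma)$, the vector $\delta_\gamma$ is fixed by $\rho_y(f_k)$, hence by $\rho_y(b_k)$. So $\xi$ and $\rho_y(b_k)^*\xi$ have the same coordinate at $\gamma$. Summing over $\gamma$, we get
$$
(\rho_y(f)\xi,\xi)\le\sum_{\gamma:\,r(\gamma)\in V}|\xi(\gamma)|^2\le\sum_{k=1}^n\|\rho_y(b_k)^*\xi\|^2.
$$
Thus $\rho_Y(a)\ge0$.

On the other hand, by~\eqref{eq:action} the vector $\rho_x(b_k)^*\delta_x$ is the average of the $m_k$ orthonormal vectors $\delta_{g_k^{-j}}$, $1\le j\le m_k$. Therefore
$$
(\rho_x(a)\delta_x,\delta_x)=\sum_{k=1}^n\frac1{m_k}-1<0.
$$
Hence the negative part of the self-adjoint element $a$ lies in $\ker\rho_Y$ but not in $\ker\rho_x$.
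\end{proof}

The two propositions give the criterion of~\cite[Corollary~1.10]{NS}.

\begin{corollary}\label{cor:criterion}
Let $Y\subset\Gu$ be invariant and let $x\in\Gu$ lie in the closure of $Y$. Consider the statements:
\begin{enumerate}
\item Condition~\ref{cond} fails;
\item some net in $Y$ accumulates at $x$ and at no other point of $\Gxx$;
\item $\rho_x\prec\rho_Y$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. All three are equivalent if $\sum_k1/|G_k|<1$ whenever $G_1,\dots,G_n$ are distinct nontrivial cyclic subgroups of $\Gxx$, in particular if $\Gxx$ is torsion-free.
\end{corollary}

\begin{proof}
Assume (1), and fix an open bisection $U_g\ni g$ for each $g\in\Gxx\setminus\{x\}$. The sets $(Y\cap U)\setminus\bigcup_{g\in F}U_g$, with $U$ a neighbourhood of $x$ and $F$ finite, are nonempty and directed downwards. A point from each of them gives a net as in (2). Proposition~\ref{prop:contained} is the implication $(2)\Rightarrow(3)$.

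For $(3)\Rightarrow(1)$, suppose Condition~\ref{cond} holds, and take $n$ minimal. By Proposition~\ref{prop:main} it is enough to see that the $g_k$ generate distinct subgroups. If $g_l=g_k^j$ with $k\ne l$ and $j\in\Z\setminus\{0\}$, then the open bisection $U_k^j$ contains $g_l$ and all units in $U_k$. For $W=U_k^j\cap U_l$ we get $s(W)\cap U_k\subset U_l$ from~\eqref{eq:shrink}. So after replacing $U$ by $U\cap s(W)$ we can discard $U_k$, contrary to minimality.
\end{proof}

In particular, if the isotropy groups are torsion-free, a dense invariant set $Y$ determines the reduced norm if and only if Condition~\ref{cond} fails at every $x\in\Gu\setminus Y$. This completes the proof of the main result of~\cite{NS}.

\smallskip

Neshveyev and Schwartz expected that their bound on the orders could be relaxed. For this it is enough to change the test vector.

\begin{proposition}\label{prop:sharp}
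Proposition~\ref{prop:main} remains true under the weaker hypothesis
$$
\sum_{k=2}^n\frac1{\ord(g_k)}<1.
$$
Consequently, the largest term can be omitted from each of the sums in Corollary~\ref{cor:criterion}.
\end{proposition}

\begin{proof}
The proof that $\rho_Y(a)\ge0$ works for arbitrary positive integers $m_k$ in~\eqref{eq:a}. For $k\ge2$ choose $m_k\le\ord(g_k)$ with $\sum_{k\ge2}1/m_k<1$, and let $\xi=\delta_x-\delta_{g_1}$. For these $k$ the vector $\rho_x(b_k)^*\xi$ is a difference of two nonnegative functions of squared norm $1/m_k$, so its squared norm is at most $2/m_k$. For $k=1$ the sum telescopes to $\rho_x(b_1)^*\xi=(\delta_{g_1^{-m_1}}-\delta_x)/m_1$. Since $\rho_x(f)\xi=\xi$, we obtain
$$
(\rho_x(a)\xi,\xi)\le\frac2{m_1^2}+\sum_{k=2}^n\frac2{m_k}-2,
$$
which is negative for large $m_1$.
\end{proof}

The omission of one term parallels Cohn's inequality $\sum_{k\ge2}1/[G:H_k]\ge1$ for a finite group $G$ covered by proper subgroups $H_1,\dots,H_n$~\cite{Cohn}. The next example shows that equality cannot be allowed in Proposition~\ref{prop:sharp}. It is a variant of~\cite[Example~1.11]{NS}, where $p=2$; more general constructions of this kind are given in~\cite{H1}.

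\begin{example}
Let $p$ be a prime and let $H_1,\dots,H_{p+1}$ be the subgroups of order $p$ in $\Gamma=(\Z/p\Z)^2$. Let $Y\cup\{x\}$ be the one-point compactification of the discrete set $Y=\{1,\dots,p+1\}\times\N$. Define $\G$ as the quotient of the group bundle $\Gamma\times(Y\cup\{x\})$ that has fibre $\Gamma/H_k$ over $(k,i)$ and fibre $\Gamma$ over $x$. The images of the sets $\{g\}\times(Y\cup\{x\})$ are open bisections, so Condition~\ref{cond} holds with $g_k$ a generator of $H_k$. Here $\sum_{k\ge2}1/\ord(g_k)=1$.

For $f\in C_c(\G)$, the matrices $\rho_{(k,i)}(f)$ converge as $i\to\infty$ to the operator by which $f|_\Gamma$ acts on $\ell^2(\Gamma/H_k)$. Every character of $\Gamma$ is trivial on some $H_k$, and then it occurs in $\ell^2(\Gamma/H_k)$. Hence $\|\rho_x(f)\|\le\|\rho_Y(f)\|$, so $\rho_x\prec\rho_Y$.\hfill$\diamondsuit$
\end{example}

\section{Groupoid models for left cancellative monoids}\label{sec:monoid}

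We recall some constructions of Li~\cite{Li}, Norling~\cite{Nor}, Paterson~\cite{Pat} and Spielberg~\cite{Sp}, in the form used in~\cite{NS}. Let $S$ be a left cancellative monoid with identity $e$. The isometries $\lambda_s\colon\delta_t\mapsto\delta_{st}$ of $\ell^2(S)$ generate the C$^*$-algebra $C^*_r(S)$. The left translations, which we identify with the elements of $S$, generate an inverse semigroup $I_\ell(S)$ of partial bijections of $S$. The domain of any $h\in I_\ell(S)$ is a right ideal, and $h(st)=(hs)t$ for $s\in\dom h$. These domains are the constructible ideals. They form a family $\J(S)$, and $\bar\J(S)$ denotes the family of sets $X_0\setminus(X_1\cup\dots\cup X_m)$ with $m\ge0$ and $X_i\in\J(S)$.

Define $\chi_s\in\{0,1\}^{\J(S)}$ by $\chi_s(X)=\un_X(s)$, and let $\Omega(S)$ be the closure of
$$
Y=\{\chi_s\mid s\in S\}.
$$
For $X\in\bar\J(S)$ let $\Omega_X$ be the closure of $\{\chi_s\mid s\in X\}$. These are the basic clopen subsets of $\Omega(S)$, and $\chi_s\in\Omega_X$ if and only if $s\in X$. Each $h\in I_\ell(S)$ acts on $\Omega(S)$ by the partial homeomorphism with domain $\Omega_{\dom h}$ that extends $\chi_s\mapsto\chi_{hs}$.

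Spielberg's groupoid $\G(S)$ consists of the classes $[h,\chi]$ with $\chi\in\Omega_{\dom h}$, where $[h,\chi]=[h',\chi]$ if $h$ and $h'$ are defined and agree on some $X\in\bar\J(S)$ with $\chi\in\Omega_X$. The product is $[h',h\chi][h,\chi]=[h'h,\chi]$. The sets $D(h)=\{[h,\chi]\mid\chi\in\Omega_{\dom h}\}$ are compact open bisections, and the unit space $D(e)$ is identified with $\Omega(S)$. If only $X\in\J(S)$ are allowed in the equivalence relation, one gets a groupoid $\G_P(S)$, of which $\G(S)$ is a quotient.

Elements of $I_\ell(S)$ that agree at $s$ agree on $sS$. Hence
\begin{equation}\label{eq:germ}
[h,\chi_s]=[h',\chi_s]\quad\text{if and only if}\quad hs=h's.
\end{equation}
So $s\mapsto[s,\chi_e]$ identifies $S$ with $\G(S)_{\chi_e}$, the set $Y$ is the orbit of $\chi_e$, and $\rho_{\chi_e}(\un_{D(s)})=\lambda_s$. The $*$-algebra generated by the functions $\un_{D(s)}$ contains all $\un_{D(h)}$ and is dense by the Stone--Weierstrass theorem. We thus have a surjection
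$$
\rho_{\chi_e}\colon C^*_r(\G(S))\to C^*_r(S).
$$
Its kernel is $\ker\rho_Y$, because points of one orbit define equivalent representations.

\begin{definition}[{\cite[Definitions~2.2 and~2.11]{NS}}]
The monoid $S$ is \textbf{C$^*$-regular} if the following holds. Whenever each point of a nonempty set $X\in\bar\J(S)$ is fixed by one of $h_1,\dots,h_n\in I_\ell(S)$, the set $X$ is covered by finitely many sets $Z_j\in\bar\J(S)$, on each of which some $h_k$ is the identity. It is \textbf{strongly C$^*$-regular} if the $Z_j$ can always be taken in $\J(S)$.
\end{definition}

\begin{proposition}\label{prop:regular}
If $S$ is C$^*$-regular, then $\rho_{\chi_e}\colon C^*_r(\G(S))\to C^*_r(S)$ is an isomorphism. If $S$ is strongly C$^*$-regular, then in addition $\G_P(S)=\G(S)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:criterion} it suffices to rule out Condition~\ref{cond} at each $\chi\in\Omega(S)$. Suppose it holds, with $g_k=[h_k,\chi]$. Shrinking $U$ and using~\eqref{eq:shrink}, we may assume that $U_k\subset D(h_k)$ and $U=\Omega_X$. By~\eqref{eq:germ} each point of $X$ is fixed by some $h_k$, so there is a cover $(Z_j)_j$ as in the definition. Taking closures, we find $j$ with $\chi\in\Omega_{Z_j}$. Then $g_k=\chi$ for some $k$, a contradiction.

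If $[h,\chi]$ is a unit of $\G(S)$, then $h$ is the identity on some $X\in\bar\J(S)$ with $\chi\in\Omega_X$. Strong C$^*$-regularity lets us replace $X$ by one of the ideals $Z_j\in\J(S)$, so $[h,\chi]$ is already a unit of $\G_P(S)$. Hence the quotient map is injective.
\end{proof}

\section{The regular example}\label{sec:S}

The two monoids of~\cite{NS} can be defined together. Let $L=\{x_n,y_n\mid n\in\Z\}$, and define commuting permutations $\bar a$ and $\bar c$ of $L$ by
$$
\bar a(x_n)=x_n,\quad\bar a(y_n)=y_{n+1},\qquad\bar c(x_n)=x_{n+1},\quad\bar c(y_n)=y_n.
$$
For $A=\{a\}$ or $A=\{a,c\}$, put
$$
M=\langle A\cup\{b\}\cup L : \alpha bz=b\,\bar\alpha(z)\ \ (\alpha\in A,\ z\in L)\rangle.
$$
We denote this monoid by $S$ in the first case and by $T$ in the second.

\begin{proposition}[{\cite[Proposition~3.1]{NS}}]\label{prop:S}
The monoid $S$ is left cancellative and strongly C$^*$-regular, although $\G(S)$ is not Hausdorff and the right ideal $aS\cap bS$ is not finitely generated (so $S$ is not finitely aligned).
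\end{proposition}

We first prove three lemmas valid for both monoids. Call a word in the generators reduced if it has no subword $\alpha bz$ with $\alpha\in A$ and $z\in L$.

\begin{lemma}\label{lem:words}
Each element of $M$ is represented by a unique reduced word, and $M$ is left cancellative.
\end{lemma}

\begin{proof}
A word that is not reduced can be shortened, which gives existence. For uniqueness we use van der Waerden's trick. Let a generator $v$ act on reduced words by $w\mapsto vw$, except that $\alpha\in A$ sends $bzw'$ to $b\,\bar\alpha(z)w'$ for $z\in L$. These maps satisfy the defining relations, and a reduced word applied to the empty word returns itself. So reduced words represent distinct elements, and our maps are the left translations. Each of them is injective.
\end{proof}

Let $R=\bigcup_{z\in L}zM$. The description of the translations shows that for distinct generators $u$ and~$v$,
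\begin{equation}\label{eq:meet}
uM\cap vM=bR\quad\text{if}\ \ u,v\notin L,\qquad uM\cap vM=\emptyset\quad\text{otherwise}.
\end{equation}
Let $\Gamma$ be the group generated by the permutations $\bar\alpha$, $\alpha\in A$. For $\gamma\in\Gamma$ define $\theta_\gamma\colon R\to R$ by $\theta_\gamma(zw)=\gamma(z)w$. These maps belong to $I_\ell(M)$, since $\theta_{\bar\alpha}=b^{-1}\alpha b$. We write $0$ for the empty map.

\begin{lemma}\label{lem:hull}
Every nonzero element of $I_\ell(M)$ has the form $st^{-1}$ or $s\theta_\gamma t^{-1}$, with $s,t\in M$ and $\gamma\in\Gamma$. In particular, the nonempty constructible ideals are $tM$ and $tR$, $t\in M$.
\end{lemma}

\begin{proof}
Let $N$ consist of these elements and $0$. It contains $e$ and is stable under right multiplication by inverses of generators. For a generator $u$, the products $\theta_\gamma u$ and $u^{-1}\theta_\gamma$ equal $\gamma(u)$ and $(\gamma^{-1}(u))^{-1}$ if $u\in L$, and are $0$ otherwise. Hence $N\theta_\gamma\subset N$.

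It remains to show that $hv\in N$ for $h=st^{-1}$ or $s\theta_\gamma t^{-1}$ and every generator $v$. We use induction on the length of $t$, the case $t=e$ being covered by the formula for $\theta_\gamma v$. If $t=ut'$ with $u$ a generator and $t'$ shorter, then $hv=h'(u^{-1}v)$, where $h'$ has $t'$ in place of $t$. By~\eqref{eq:meet}, the element $u^{-1}v$ is $0$, $e$ or one of
$$
b^{-1}\alpha=\theta_{\bar\alpha}b^{-1},\qquad\alpha^{-1}b=b\,\theta_{\bar\alpha}^{-1},\qquad\beta^{-1}\alpha=b\,\theta_{\bar\beta}^{-1}\theta_{\bar\alpha}b^{-1}\qquad(\alpha,\beta\in A,\ \alpha\ne\beta).
$$
As $h'b\in N$ by induction, in all cases $hv\in N$.
\end{proof}

No relation applies to a one-letter word. Hence, for $z\in L$,
\begin{equation}\label{eq:letter}
z=tw\quad\text{only if}\quad(t,w)=(e,z)\ \text{or}\ (z,e).
\end{equation}
In particular, a constructible ideal other than $M$ and $R$ contains at most one element of $L$. So, as $z$ leaves the finite subsets of $L$, the points $\chi_z$ converge to a point $\chi\in\Omega_R$.

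\begin{lemma}\label{lem:isotropy}
The map $\gamma\mapsto[\theta_\gamma,\chi]$ embeds $\Gamma$ into $\G(M)^\chi_\chi$.
\end{lemma}

\begin{proof}
We have $\theta_\gamma\chi=\lim_z\chi_{\gamma(z)}=\chi$, so the map is a homomorphism into the isotropy group. Any $X\in\bar\J(M)$ with $\chi\in\Omega_X$ contains all but finitely many elements of $L$, whereas each $\gamma\ne1$ moves infinitely many. Hence $\theta_\gamma$ is not the identity on $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Left cancellation is part of Lemma~\ref{lem:words}. By~\eqref{eq:meet}, $aS\cap bS$ is the disjoint union of the infinitely many right ideals $bzS$, $z\in L$, so it is not finitely generated. The sequence $\chi_{x_n}=[\theta_{\bar a},\chi_{x_n}]$ converges both to $\chi$ and to $[\theta_{\bar a},\chi]\ne\chi$, so $\G(S)$ is not Hausdorff.

Suppose each point of $X=X_0\setminus(X_1\cup\dots\cup X_m)\ne\emptyset$, where $X_i\in\J(S)$, is fixed by one of $h_1,\dots,h_n$. We show that some $h_k$ is the identity on $X_0$. We have $X_0=tS$ or $X_0=tR$, and after replacing $X_i$ by $t^{-1}X_i$ and $h_k$ by $t^{-1}h_kt$ we may assume that $X_0=S$ or $X_0=R$.

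If $X_0=S$, then $e\in X$, and an $h_k$ that fixes $e$ is the identity. If $X_0=R$, then none of $X_1,\dots,X_m$ is $S$ or $R$, so $X$ contains all but finitely many $y_n$. Some $h_k$ therefore fixes two of them. Write $h_k$ as in Lemma~\ref{lem:hull}. Its domain and its range both contain two elements of $L$, so $s=t=e$ by~\eqref{eq:letter}. Thus $h_k=e$, or $h_k=\theta_\gamma$ with $\gamma$ a power of $\bar a$ fixing some $y_n$, that is, $\gamma=1$. Either way $h_k$ is the identity on $R$.
\end{proof}

\section{The nonregular example}\label{sec:T}

We keep the notation of the previous section and take $A=\{a,c\}$, so that $\Gamma\cong\Z^2$.

\begin{proposition}[{\cite[Proposition~4.1]{NS}}]
For the left cancellative monoid $T$, the map $\rho_{\chi_e}\colon C^*_r(\G(T))\to C^*_r(T)$ is not injective. In particular, $T$ is not C$^*$-regular.
\end{proposition}

\begin{proof}
Each element of $R$ is fixed by $\theta_{\bar a}$ or by $\theta_{\bar c}$. By~\eqref{eq:germ} this means that $Y\cap\Omega_R\subset D(\theta_{\bar a})\cup D(\theta_{\bar c})$. So Condition~\ref{cond} holds at $\chi$ with $g_1=[\theta_{\bar a},\chi]$ and $g_2=[\theta_{\bar c},\chi]$, and these elements have infinite order by Lemma~\ref{lem:isotropy}. Proposition~\ref{prop:main} gives $\ker\rho_{\chi_e}=\ker\rho_Y\ne0$. The last assertion follows from Proposition~\ref{prop:regular}.
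\end{proof}

\end{document}
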